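\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SLE}{SLE}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dis}{^{\#\delta}}

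\title[Universality for the 2D random walk loop soup]{A Short Proof of Universality for the 2D Random Walk Loop Soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pang's theorem that the random walk loop soup on planar graphs converges to the Brownian loop soup. Of the three hypotheses of that theorem we keep only the invariance principle from one starting point. The density bound and the crossing estimate are replaced by local finiteness and the absence of traps. We root each loop at a crossing of a strip, and use a Harnack inequality to replace loops that close up exactly by walks that close up approximately. A one-dimensional computation identifies the limit. The proof uses no loop-erased walk, no SLE and no strong approximation.
\end{abstract}

\maketitle

\section{Introduction}

The Brownian loop soup (BLS) of Lawler and Werner~\cite{LW} is a Poisson process of unrooted loops in a planar domain. Its intensity, the Brownian loop measure, is conformally invariant and compatible with restriction to subdomains, which makes it a basic tool in the study of Schramm--Loewner evolutions. The boundaries of its clusters give one construction of the conformal loop ensembles~\cite{SW}.

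The corresponding discrete object, the random walk loop soup (RWLS), makes sense for any Markov chain~\cite{LL,LeJan}. On the square lattice, Lawler and Trujillo Ferreras~\cite{LTF} obtained convergence to the BLS from a strong coupling between random walk bridges and Brownian bridges. Their result was carried over to $\Z^d$ by Sapozhnikov and Shiraishi~\cite{SS}, and to smaller loops by Qian~\cite{Qian}.

Pang~\cite{Pang} recently proved that the limit is universal. The setting is that of Berestycki, Laslier and Ray~\cite{BLR}: planar graphs with an invariance principle, a bounded density of vertices and a uniform crossing estimate. Pang's proof, the only one we know of, recovers the soup from the loops erased in a variant of Wilson's algorithm. It draws on the convergence of loop-erased walk to radial and chordal $\SLE_2$, on Schramm's finiteness theorem, and on \cite{LTF} to identify the limit. We give a direct proof under weaker assumptions.

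\begin{theorem}\label{main}
Let $(\Gamma\dis)_{\delta>0}$ be locally finite planar graphs without traps, on which the random walk from the origin converges to Brownian motion; that is, assume \textup{(A1)} and \textup{(A2)} of Section~\ref{graphs}. Let $D$ be a bounded simply connected domain, and let $\mathcal L\dis_D$ and $\mathcal L_D$ be the RWLS and the BLS in $D$. Then, in the loop soup topology of Section~\ref{topology},
\[
\mathcal L\dis_D\xrightarrow[\delta\to0]{(d)}\mathcal L_D .
\]
\end{theorem}

This contains \cite[Theorem~1.1]{Pang}; see Remark~\ref{compare}. By the quenched invariance principle of~\cite{BB}, it also covers supercritical percolation clusters on $\Z^2$, where the uniform crossing estimate fails.

The proof has two steps. Fix a strip, let $N$ be the number of round trips that a loop makes across it, and let $T_n$ be the time at which the walk $X$ completes its $n$th round trip. Rooting each loop at the end of a round trip expresses the random walk loop measure $\mu\dis$ as
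\begin{equation}\label{trace}
\mu\dis[F;\,N=n]=\frac1n\sum_v\EE_v\big[F(X[0,T_n]);\ X_{T_n}=v\big].
\end{equation}
The invariance principle does not apply to this sum, since the event $\{X_{T_n}=v\}$ is microscopic. The second step is a Harnack inequality with constant close to one. It lets us start all the terms with $v$ near a given short segment from one and the same vertex. These terms then add up to an expectation on the macroscopic event that the walk ends near that segment, and now the invariance principle applies. The limit is a Riemann sum for the Brownian loop measure.

Both steps have precedents. Formula \eqref{trace} is in Chang and Sapozhnikov~\cite[Section~2.3]{CS}, who combine it with the Harnack inequality of $\Z^d$ to bound the mass of crossing loops by a geometric series. Yadin and Yehudayoff~\cite{YY} discovered that planarity and an invariance principle from one point control exit distributions pointwise, and the results of Section~\ref{harnacksec} are variants of theirs. Deriving a Harnack inequality from circuits and the maximum principle is a classical idea; see for instance~\cite{Chelkak}. Rerooting of Brownian loops goes back to~\cite{LW}; see \cite{Lupu} for dimension one and \cite[Section~4]{JL} for loops crossing a spherical shell. What we add is that these tools give the limit of \eqref{trace}, and not only a bound. We prove each of them in the form we need, assuming only standard facts about Brownian motion and weak convergence.

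We also recover the convergence of the loop measures, which is \cite[Corollary~1.2]{Pang}.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{main}, let $\mu\dis_D$ and $\mu_D$ be the two loop measures in $D$. If $A$ is a Borel set of loops with diameters bounded away from zero and $\mu_D(\partial A)=0$, then $\mu\dis_D(A)\to\mu_D(A)$.
\end{corollary}

Section~\ref{setup} contains the definitions and three elementary lemmas. Section~\ref{rooting} proves \eqref{trace} and its Brownian counterpart. Section~\ref{limit} proves the Harnack inequality, and then Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Background and setup}\label{setup}

We write $B(z,r)$ for an open disc, $\bar B(z,r)$ for its closure, and $B_R=B(0,R)$. The piece of a curve $\gamma$ between times $s$ and $t$ is $\gamma[s,t]$, and $\oplus$ denotes concatenation. For a measure $m$ we put $m[F;E]=\int_EF\,dm$. Planar Brownian motion is denoted by $Z$ and real Brownian motion by $W$, with laws $\bP_z$ and $\bP_x$.

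\subsection{Graphs and assumptions}\label{graphs}

Each $\Gamma\dis$ is an oriented graph drawn in $\C$. Its edges are simple curves, and the interior of an edge meets no vertex and no other edge, except that the two orientations of an edge may share a curve. The oriented edges carry transition probabilities $q(u,v)$, which need not be reversible. Let $(X_k)_{k\ge0}$ be the Markov chain and $\PP_v$ its law from $v$; we drop $\delta$ from this notation. We also view $X$ as a curve that runs along its $k$th edge during $[k-1,k]$. \emph{Hitting and exit times of the walk always refer to integer times.} Curves are compared up to parameterization, so the holding times of a continuous-time walk would play no role.

We say that \emph{the walk from $v_\delta$ converges to Brownian motion from $z$} if, for every $R>|z|$, the curve $X$ under $\PP_{v_\delta}$ converges in law to $Z$ under $\bP_z$ when both are stopped on leaving $\bar B_R$. Our assumptions are the following.

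\begin{enumerate}[label=(A\arabic*)]
\item \textbf{(Invariance principle)} Let $o=o_\delta$ be the vertex nearest to $0$. The walk from $o$ converges to Brownian motion from $0$.
\item \textbf{(Local finiteness, no traps)} For small $\delta$, bounded sets contain finitely many vertices, and the walk can leave every finite set of vertices, from any starting point, with positive probability.
\end{enumerate}
By (A2), the exit time of a bounded set is almost surely finite and has an exponential tail.

\begin{remark}\label{compare}
The assumptions of \cite[Section~2.1]{Pang} imply ours. The invariance principle there is (A1) for all compact neighborhoods of $0$, and bounded density implies local finiteness. The crossing estimate says that, at all large scales and in all positions, the walk crosses a rectangle with positive probability from any vertex of a starting ball. Placing a given vertex in the starting ball of a very large rectangle shows that there are no traps.
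\end{remark}

\subsection{Loop measures and loop soups}\label{topology}

The distance $d$ between two curves is the infimum of their uniform distance over all increasing parameterizations. For unrooted loops the infimum is also taken over the roots. Identifying objects at distance zero gives separable metric spaces $\mathcal C$ of curves and $\mathscr L$ of loops. The loops contained in $D$ form an open subset $\mathscr L_D$. We extend any function $F$ on $\mathscr L$ to $\mathcal C$ by closing each curve with a straight segment. This does not increase the Lipschitz constant of $F$.

A rooted discrete loop $\omega=(\omega_0,\dots,\omega_t)$, with $t\ge1$ and $\omega_t=\omega_0$, has weight $q(\omega)=\prod_{k=1}^tq(\omega_{k-1},\omega_k)$. The \emph{random walk loop measure} $\mu\dis$ is the image on $\mathscr L$ of the measure that gives $\omega$ the mass $q(\omega)/t$. The \emph{Brownian loop measure} $\mu$ is the image on $\mathscr L$ of
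\[
\int_\C\int_0^\infty\frac{1}{2\pi t^2}\,\mu^{br}_t(z)\,dt\,dz,
\]
where $\mu^{br}_t(z)$ is the law of the Brownian bridge of duration $t$ from $z$ to $z$. Their restrictions to $\mathscr L_D$ are $\mu\dis_D$ and $\mu_D$. The soups $\mathcal L\dis_D$ and $\mathcal L_D$ are the Poisson processes with these intensities.

The \emph{loop soup topology} of \cite{Pang} is defined on countable multisets of loops in $D$ having, for each $\epsilon>0$, finitely many loops of diameter at least $\epsilon$. The distance $d_{\mathcal M}$ between two such multisets is the infimum of the $\epsilon$ for which there is a finite partial matching between them, with matched loops within distance $\epsilon$ and all unmatched loops of diameter at most $2\epsilon$. Both soups belong to this space: $\mu\dis_D$ is finite by (A2), and for $\mu_D$ this well-known fact is contained in Proposition~\ref{weak}.

\subsection{Circuits and hitting times}

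A \emph{circuit} in the annulus $\Ann(z;\eta,\rho)=\{w:\eta<|w-z|<\rho\}$ is a closed curve in it with nonzero winding number around $z$. It meets every connected set that joins $\bar B(z,\eta)$ to the complement of $B(z,\rho)$. A curve \emph{encircles} the annulus if one of its subcurves is a circuit in it. It does so \emph{stably} if all sufficiently close curves do too. Planarity of the graphs is used only through the following fact:
\begin{equation}\label{planar}
\text{\emph{a circuit traced by the walk that meets an edge visits an endpoint of that edge.}}
\end{equation}
Indeed, the circuit would otherwise be part of a single traversal of the edge, which is injective.

\begin{lemma}\label{circuit}
The event that $Z[r^2,2r^2]$ stably encircles $\Ann(z;r,4r)$ has positive probability, for every starting point of $Z$. If $Z$ starts at $z$, then almost surely this event occurs for arbitrarily small $r$.
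\end{lemma}

\begin{proof}
As in \cite[Section~2.1]{YY}, consider the polygonal path $\alpha$ through the points $-3-2i$, $2-2i$, $2+2i$, $-2+2i$, $-2-3i$. A curve at distance less than $1/4$ from $\alpha$ lies in $\Ann(0;1,4)$. Its first and last parts cross the unit square centered at $-2-2i$, one horizontally and one vertically. They therefore meet, and close a circuit. The event $\{d(Z[r^2,2r^2],z+r\alpha)<r/4\}$ has positive probability by the support theorem. Under $\bP_z$ this probability does not depend on $r$. So the event occurs for infinitely many $r\in\{1,\frac12,\frac13,\dots\}$ with positive probability, and hence almost surely by Blumenthal's law.
\end{proof}

The next lemma has analogues in \cite{Suzuki,Pang}.

\begin{lemma}[Edges are short]\label{edges}
For every $R$, the supremum of the diameters of the edges meeting $B_R$ tends to $0$ with $\delta$.
\end{lemma}

\begin{proof}
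Suppose that along a sequence $\delta\to0$ there are edges $e_\delta$ meeting $B_R$ with diameter greater than $c>0$. A subarc of $e_\delta$ of diameter $c$ is not covered by two discs of radius $c/5$. So $e_\delta$ has a point in $B_{R+c}$ at distance at least $c/5$ from both of its endpoints. Along a subsequence these points converge to some $z$. Put $r=c/24$. For small $\delta$, the edge $e_\delta$ meets $B(z,r)$ and has its endpoints outside $B(z,4r)$. By Lemma~\ref{circuit} and (A1), for small $\delta$ the walk encircles $\Ann(z;r,4r)$ with positive probability. The circuit meets $e_\delta$ and avoids its endpoints, contradicting \eqref{planar}.
\end{proof}

\begin{lemma}[Hitting times]\label{hitting}
Suppose that the walk from $v_\delta$ converges to Brownian motion from $z$. Let each of $K_1,\dots,K_k$ be a disc, the complement of a disc, or a half-plane. Put $t_0=0$, and let $t_j$ be the first hitting time of $K_j$ from time $t_{j-1}$ on. Then $\PP_{v_\delta}(t_k<\infty)\to1$, and $X[t_j,t_k]$ converges in law to $Z[t_j,t_k]$ for each $j\le k$.
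\end{lemma}

\begin{proof}
By recurrence, $Z[0,t_k+1]\subset B_R$ with probability close to one when $R$ is large. By Skorokhod's representation theorem, we may assume that the stopped curves converge uniformly, almost surely, after reparameterizing the walk. By Lemma~\ref{edges}, this remains true if the position of the walk is replaced by the last vertex visited. Almost surely, from time $t_{j-1}$ on, $Z$ has the same hitting time for the closure of $K_j$ as for its interior. By induction on $j$, the reparameterized hitting times of the walk converge to those of $Z$, and so do the pieces of curve between them.
\end{proof}

\section{Rooting loops at crossings}\label{rooting}

Fix $a<b$ and the half-planes $\Pi_-=\{\Re w\le a\}$ and $\Pi_+=\{\Re w\ge b\}$. For a path $\gamma$, put $T_0=0$ and
\[
S_n=\inf\{s\ge T_{n-1}:\gamma_s\in\Pi_+\},\qquad T_n=\inf\{s\ge S_n:\gamma_s\in\Pi_-\}.
\]
Any event involving $\gamma_{T_n}$ or $\gamma[\,\cdot\,,T_n]$ is understood to include $T_n<\infty$.

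Extend a loop periodically, and call a time a \emph{return} if it is the first visit to $\Pi_-$ after some visit to $\Pi_+$. Let $N$ be the number of returns in one period. It does not depend on the root, and $N\ge1$ exactly when the loop visits both half-planes. If a loop of duration $t$ is rooted in $\Pi_-$, its returns in $(0,t]$ are the times $T_1,\dots,T_N$. For discrete paths and loops, all these definitions use integer times only.

\subsection{Discrete version}

\begin{lemma}[cf.\ \cite{CS}]\label{discrete}
Formula \eqref{trace} holds for all $n\ge1$ and all Borel $F\ge0$ on $\mathscr L$.
\end{lemma}

\begin{proof}
Sum over the rooted loops $\omega$ of length $t$. The quantities $q$, $F$ and $N$ are invariant under cyclic shifts, and when $N=n$, exactly $n$ of the $t$ shifts make the time $t$ a return. Therefore
\[
\frac1t\sum_\omega q(\omega)F(\omega)\mathbf 1\{N=n\}
=\frac1n\sum_\omega q(\omega)F(\omega)\mathbf 1\{N=n,\ t\text{ is a return}\}.
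\]
The last event is $\{T_n=t\}$. Summing over $t$ gives \eqref{trace}.
\end{proof}

\subsection{Continuum version}

For $\kappa>0$ and $j\in\Z$, put $z_j=a+ij\kappa$ and $I_j=[j\kappa,(j+1)\kappa)$.

\begin{lemma}\label{continuum}
Let $F:\mathscr L\to[0,1]$ be Lipschitz and vanish on loops not contained in $B_R$. For $n\ge1$, define
\[
\Sigma_\kappa=\sum_{j\in\Z}\bE_{z_j}\big[F(Z[0,T_n]);\ \Im Z_{T_n}\in I_j\big].
\]
Then $\Sigma_\kappa\to n\,\mu[F;N=n]$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. Let $\nu^t_{x,y}$ be $p_t(y-x)$ times the law of the real Brownian bridge of duration $t$ from $x$ to $y$. The measure $\lambda_t=\int_\R\nu^t_{x,x}\,dx$ is invariant under cyclic shifts of time, as its finite-dimensional densities show. For a real loop $\omega$ of duration $t$, put
\[
\Phi(\omega)=\int F(\omega+i\omega')\,\lambda_t(d\omega').
\]
Then $\Phi$ is invariant under cyclic shifts. The times $S_n,T_n$ and the number $N$ depend only on the real part of a path, so we also use them for real paths. Since the two coordinates of a planar bridge are independent,
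\[
\mu[F;N=n]=\int_0^\infty\frac{dt}{t}\,\lambda_t[\Phi;N=n].
\]

\emph{Step 1: rerooting.} We claim that
\begin{equation}\label{oned}
\mu[F;N=n]=\frac1n\,\bE_a\big[\Phi(W[0,T_n])\big].
\end{equation}
Let $L$ be the time a real loop spends in $(-\infty,a)$. It is positive $\lambda_t$-almost everywhere on $\{N=n\}$, and $\bP_a$-almost surely for the loop $W[0,T_n]$. Put $\Psi=\Phi/L$. Writing $\Phi=\Psi\int_0^t\mathbf 1\{\omega_s<a\}\,ds$ and using shift invariance, we get
\[
\mu[F;N=n]=\int_{-\infty}^adx\int_0^\infty dt\ \nu^t_{x,x}[\Psi;N=n].
\]
A loop rooted at $x<a$ has $N=n$ exactly when $T_n<t$ and the loop stays below $b$ during $[T_n,t]$. We cut it at $T_n$ by the strong Markov property of bridges~\cite{FPY}: for a stopping time $T$ and $G\ge0$,
\[
\nu^t_{x,y}[G;T<t]=\bE_x\Big[\int G(W[0,T]\oplus\omega')\,\nu^{t-T}_{W_T,y}(d\omega');\ T<t\Big].
\]
As $\Psi$ is shift invariant, we may then exchange the two pieces. This gives
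\begin{align*}
\mu[F;N=n]
&=\int_0^\infty ds\int_{-\infty}^adx\int_{\{\max\omega'<b\}}\nu^s_{a,x}(d\omega')\ \bE_x\big[\Psi(\omega'\oplus W[0,T_n])\big]\\
&=\int_0^\infty ds\ \bE_a\big[\Psi(W[0,T_n]);\ s<S_1,\ W_s<a\big]
=\bE_a\big[L_1\,\Psi(W[0,T_n])\big],
\end{align*}
where the second equality is the Markov property at time $s$, and $L_k$ is the time spent below $a$ during $[T_{k-1},T_k]$. Under $\bP_a$ the $n$ loops $W[T_{k-1},T_k]$ are i.i.d., and $\Psi$ is invariant under their cyclic permutations. So we may replace $L_1$ by $(L_1+\dots+L_n)/n=L/n$, which proves \eqref{oned}.

\emph{Step 2: a Riemann sum.} Let $W$ have law $\bP_a$ and write $T=T_n$. Given $W$, let $\beta$ be a real bridge of duration $T$ from $0$ to $0$. Conditioning $\Im Z$ on its increment $u$ over $[0,T]$, we find
\[
\Sigma_\kappa=\bE\bigg[\sum_j\int_0^\kappa F\Big(\big(W_s+i(j\kappa+\beta_s+us/T)\big)_{s\le T}\Big)\,p_T(u)\,du\bigg].
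\]
As $\kappa\to0$, the bracket tends to $p_T(0)\int_\R F(W[0,T]+i(y+\beta))\,dy$, whose conditional mean given $W$ is $\Phi(W[0,T])$. Only the terms with $|j\kappa|<R$ are nonzero, so the bracket is at most $(2R+\kappa)p_T(0)$. This bound is integrable, because $T\ge S_1$ and $(b-a)S_1^{-1/2}$ is distributed as the absolute value of a standard Gaussian. Dominated convergence and \eqref{oned} finish the proof.
\end{proof}

\section{Scaling limit of the random walk loop soup}\label{limit}

\subsection{Harnack inequality}\label{harnacksec}

A function $h$ on the vertices is \emph{harmonic} in $U\subset\C$ if $h(x)=\sum_yq(x,y)h(y)$ for every vertex $x\in U$.

\begin{lemma}\label{harnack}
For all $\rho,\epsilon>0$ there is $\eta\in(0,\rho)$ with the following property. For every $z\in\C$ and all sufficiently small $\delta$, every $h\ge0$ that is harmonic in $B(z,\rho)$ satisfies
\[
h(u)\ge(1-\epsilon)h(v)\qquad\text{for all vertices }u,v\in\bar B(z,\eta).
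\]
\end{lemma}

\begin{proof}
By Lemma~\ref{circuit} we can choose $\eta<\rho/4$ such that, with probability greater than $1-\epsilon$, Brownian motion from $w$ stably encircles $\Ann(w;2\eta,\rho/2)$ during two disjoint time intervals before it leaves $B(w,\rho/2)$. Let $H$ be the hitting time of $\bar B(z,\eta)$ and $\sigma$ the next exit time from $B(z,\rho)$. For $w=Z_H$, a circuit in $\Ann(w;2\eta,\rho/2)$ is a circuit in $\Ann(z;\eta,\rho)$. So by the strong Markov property and Lemma~\ref{hitting}, for small $\delta$,
\begin{equation}\label{two}
\PP_o\big(H<\infty\text{ and }X[H,\sigma]\text{ traces two successive circuits in }\Ann(z;\eta,\rho)\big)\ge1-\epsilon.
\end{equation}

Now fix $h$, $u$ and $v$, with $h(v)>0$. There is a path of edges $\gamma^+$ from $v$ to the outside of $B(z,\rho)$ on whose vertices $h\ge h(v)$. Otherwise, the vertices that the walk can reach from $v$ within $\{h\ge h(v)\}$ form a finite subset of $B(z,\rho)$. By harmonicity, the walk could not leave the part of this set where $h$ is maximal, contrary to (A2). Likewise, there is a path $\gamma^-$ from $u$ to the outside of $B(z,\rho)$ on whose vertices $h\le h(u)$.

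On the event in \eqref{two}, by \eqref{planar}, the first circuit visits a vertex of $\gamma^-$ and the second visits a vertex of $\gamma^+$. Thus, during $[H,\sigma]$, the process $h(X_k)$ takes a value at most $h(u)$ and afterwards a value at least $h(v)$. From time $H$ to time $\sigma$ this process is a nonnegative martingale. Restarting it at the first time it is at most $h(u)$, the maximal inequality shows that such an upcrossing has probability at most $h(u)/h(v)$. Hence $1-\epsilon\le h(u)/h(v)$.
\end{proof}

We use the lemma to move the starting point of the walk. The error is proportional to the probability of the event considered, however small that is.

\begin{corollary}\label{move}
For every $\rho\in(0,1]$ there is $\eta\in(0,\rho)$ such that the following holds for every $z\in\C$ and all sufficiently small $\delta$. Let $\sigma$ be the exit time of $B(z,\rho)$. Let $T\ge\sigma$ be a random time and $\cE\subset\{T<\infty\}$ an event, such that $T-\sigma$ and $\cE$ are functions of $(X_{\sigma+k})_{k\ge0}$. Let $f:\mathcal C\to[0,1]$ be $1$-Lipschitz. Then for all vertices $u,v\in\bar B(z,\eta)$ we have $\PP_u(\cE)\le2\,\PP_v(\cE)$ and
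\[
\big|\EE_u[f(X[0,T]);\cE]-\EE_v[f(X[0,T]);\cE]\big|\le10\rho\,\PP_v(\cE).
\]
The bound on $\delta$ does not depend on $T$, $\cE$ or $f$.
\end{corollary}

\begin{proof}
Take $\eta$ from Lemma~\ref{harnack} with $\epsilon=\rho/2$. Then $|h(u)-h(v)|\le\rho\,h(v)$ for every $h\ge0$ that is harmonic in $B(z,\rho)$. This applies to $x\mapsto\PP_x(\cE)$, which gives the first claim. It also applies to $h(x)=\EE_x[f(X[\sigma,T]);\cE]$, so $|h(u)-h(v)|\le\rho\,\PP_v(\cE)$. By Lemma~\ref{edges}, for small $\delta$ we have $d(X[0,T],X[\sigma,T])\le\diam X[0,\sigma]\le3\rho$. Replacing $X[\sigma,T]$ by $X[0,T]$ therefore costs at most $3\rho\,(\PP_u(\cE)+\PP_v(\cE))\le9\rho\,\PP_v(\cE)$.
\end{proof}

\begin{lemma}\label{anywhere}
For every $z\in\C$ there are vertices $v_\delta\to z$. For any such vertices, the walk from $v_\delta$ converges to Brownian motion from $z$.
\end{lemma}

\begin{proof}
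The first claim holds because, by Lemma~\ref{hitting}, the walk from $o$ hits any given disc with probability tending to one. For the second, let $T$ be the exit time of $\bar B_R$ with $R>|z|$, and let $f:\mathcal C\to[0,1]$ be $1$-Lipschitz. Put $g_\delta(v)=\EE_v[f(X[0,T])]$ and $g(w)=\bE_w[f(Z[0,T])]$. The function $g$ is continuous at $z$, as one sees by translating a single Brownian path. Take $\rho<\min(1,R-|z|)$, take $\eta$ from Corollary~\ref{move}, and let $H$ be the hitting time of $\bar B(z,\eta)$. By the strong Markov property and Lemma~\ref{hitting},
\[
\EE_o[g_\delta(X_H)\mid H<\infty]\longrightarrow\bE_0[g(Z_H)].
\]
By Corollary~\ref{move}, $|g_\delta(X_H)-g_\delta(v_\delta)|\le10\rho$ for small $\delta$. Hence
\[
\limsup_{\delta\to0}|g_\delta(v_\delta)-g(z)|\le10\rho+\sup_{|w-z|\le\rho}|g(w)-g(z)|,
\]
and we let $\rho\to0$.
\end{proof}

\subsection{Loops crossing a strip}

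We return to the notation of Section~\ref{rooting}. The next proposition is the main step.

\begin{proposition}\label{strip}
Let $F:\mathscr L\to[0,1]$ be $1$-Lipschitz and vanish on loops not contained in $B_R$. Then $\mu\dis[F;N\ge1]\to\mu[F;N\ge1]<\infty$.
\end{proposition}

\begin{proof}
For $n\ge1$ and a vertex $v$, put
\[
\cE_v=\{X_{T_n}=v,\ X[S_1,T_n]\subset B_R\},\qquad m_n=\sum_v\PP_v(\cE_v).
\]
Since $F$ vanishes on curves that leave $B_R$, Lemma~\ref{discrete} gives
\begin{equation}\label{start}
n\,\mu\dis[F;N=n]=\sum_v\EE_v[F(X[0,T_n]);\cE_v]\le m_n.
\end{equation}

\emph{Step 1: grouping the terms.} Fix $\rho<\min(1,b-a)$, take $\eta$ from Corollary~\ref{move}, and fix $\kappa\le\eta/2$. For $j$ in the finite set $J=\{j\in\Z:|j|\le R/\kappa+1\}$, choose vertices $u_j$ tending to $z_j$ as $\delta\to0$.

If $\cE_v$ can occur, then $v$ is the endpoint of an edge in $B_R$ that enters $\Pi_-$ from outside. By Lemma~\ref{edges}, for small $\delta$ this forces $v\in\bar B(z_j,\eta)$, where $j\in J$ is given by $\Im v\in I_j$. The disc $B(z_j,\rho)$ does not meet $\Pi_+$, so the walk leaves it no later than $S_1$. Thus Corollary~\ref{move} applies in this disc to $T_n$ and $\cE_v$, and moves the starting point from $v$ to $u_j$. We sum over $v$, using that the events $\cE_v$ are disjoint. For all $\delta$ below a threshold that does not depend on $n$, we obtain
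\begin{gather}
m_n\le2\sum_{j\in J}\PP_{u_j}\big(X[S_1,T_n]\subset B_R\big),\label{mass}\\
\Big|\,n\,\mu\dis[F;N=n]-\sum_{j\in J}\EE_{u_j}\big[F(X[0,T_n]);\ \Im X_{T_n}\in I_j\big]\Big|\le10\rho\,m_n.\label{approx}
\end{gather}

\emph{Step 2: a geometric bound.} There is $\theta<1$ such that $\PP_v(X[0,T_1]\subset B_R)\le\theta$ for all $v$ and all small $\delta$. Otherwise this probability would tend to one along some sequence $v_\delta\to z\in\bar B_R$. Lemmas~\ref{anywhere} and~\ref{hitting} would then give $\bP_z(Z[0,T_1]\subset\bar B_R)=1$, which is false because $\Im Z_{T_1}$ is unbounded. Now use \eqref{mass} with one fixed choice of $\rho$ and $\kappa$, and the strong Markov property at $T_1,\dots,T_{n-1}$. Since $m_n$ does not depend on $\rho$ or $\kappa$, we get a constant $C=C(a,b,R)$ such that
\begin{equation}\label{tail}
m_n\le C\theta^{n-1}\qquad\text{for all $n\ge1$ and all small $\delta$.}
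\end{equation}

\emph{Step 3: the limit.} The law of $\Im Z_{T_n}$ has no atoms. So by Lemmas~\ref{anywhere} and~\ref{hitting}, the finite sum in \eqref{approx} converges to the quantity $\Sigma_\kappa$ of Lemma~\ref{continuum}, whose terms with $j\notin J$ vanish. Therefore
\[
\limsup_{\delta\to0}\big|\,n\,\mu\dis[F;N=n]-\Sigma_\kappa\big|\le10C\rho.
\]
Letting $\kappa\to0$ and then $\rho\to0$ gives $\mu\dis[F;N=n]\to\mu[F;N=n]$. By \eqref{start} and \eqref{tail}, we can sum over $n$ by dominated convergence.
\end{proof}

\subsection{Convergence of the loop measure}

Let $\mathscr L_{r,R}$ be the set of loops in $B_R$ of diameter at least $r>0$.

\begin{proposition}\label{weak}
We have $\mu(\mathscr L_{r,R})<\infty$. If $A\subset\mathscr L_{r,R}$ is Borel and $\mu(\partial A)=0$, then the restriction of $\mu\dis$ to $A$ converges weakly to the restriction of $\mu$ to $A$.
\end{proposition}

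\begin{proof}
Let $F\ge0$ be bounded and Lipschitz, and vanish outside $\mathscr L_{r,R}$. We first show that $\mu\dis[F]\to\mu[F]<\infty$, using a partition of unity. Put $c=r/10$. To each vertical strip with $a\in c\Z\cap[-R,R]$ and $b=a+c$, attach the Lipschitz function
\[
\phi(\ell)=\big(\min\{a-c-\min\Re\ell,\ \max\Re\ell-b-c\}\big)^+ .
\]
Do the same for horizontal strips, and list the resulting functions as $\phi_1,\dots,\phi_M$. A loop in $\mathscr L_{r,R}$ has width or height at least $7c$, so $\sum_k\phi_k\ge c$ on $\mathscr L_{r,R}$. Hence $F$ is the sum of the bounded Lipschitz functions $F_k=F\phi_k/\max(c,\sum_l\phi_l)$. A loop with $F_k>0$ has $N\ge1$ for the $k$th strip. By Lemma~\ref{edges}, this also holds for discrete loops when $\delta$ is small. Proposition~\ref{strip} applies equally to horizontal strips, by rotation, and gives $\mu\dis[F_k]\to\mu[F_k]<\infty$ for each $k$.

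Now take a Lipschitz function $\chi:\mathscr L\to[0,1]$ that equals $1$ on $\mathscr L_{r,R}$ and vanishes outside $\mathscr L_{r/2,2R}$. We have just shown, with $(r/2,2R)$ in place of $(r,R)$, that $\chi\mu$ is finite and that $\chi\mu\dis\to\chi\mu$ against bounded Lipschitz functions. So this convergence is weak, and it passes to the continuity set $A$ by the portmanteau theorem.
\end{proof}

\begin{lemma}\label{boundary}
We have $\mu(\partial\mathscr L_D)=0$.
\end{lemma}

\begin{proof}
Since $\mathscr L_D$ is open, it suffices to show that almost every Brownian loop that meets $\C\setminus D$ has a neighborhood in which all loops meet $\C\setminus D$. Consider a bridge $\ell$ of duration $t$ from $z$ to $z$ that meets $\C\setminus D$. Its first hitting time $H$ of this set is less than $t$, because $\ell_t=\ell_0$. On each interval $[0,t']$ with $t'<t$, the law of the bridge is absolutely continuous with respect to that of $Z$. By the strong Markov property and Lemma~\ref{circuit}, almost surely $\ell$ stably encircles an annulus centered at $\ell_H$. The set $\C\setminus D$ is connected and unbounded and contains $\ell_H$, so it meets every circuit in this annulus.
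\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $A_\epsilon=\{\ell\in\mathscr L_D:\diam\ell>\epsilon\}$. By the finiteness in Proposition~\ref{weak}, the set $\{\ell\in\mathscr L_D:\diam\ell=\epsilon\}$ is $\mu$-null for all but countably many $\epsilon>0$. For such $\epsilon$, Lemma~\ref{boundary} gives $\mu(\partial A_\epsilon)=0$. So the restrictions of $\mu\dis$ to $A_\epsilon$ converge weakly to the finite restriction of $\mu$.

A Poisson process of finite intensity consists of a Poisson number of i.i.d.\ points. Along any sequence $\delta\to0$, Skorokhod's theorem therefore couples the soups so that, almost surely, the numbers of loops in $A_\epsilon$ eventually agree and these loops converge one by one. All other loops have diameter at most $\epsilon$, and we leave them unmatched. In this coupling,
\[
\limsup_{\delta\to0}d_{\mathcal M}(\mathcal L\dis_D,\mathcal L_D)\le\epsilon/2\qquad\text{almost surely.}
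\]
As $\epsilon$ can be arbitrarily small, $\mathcal L\dis_D$ converges in law to $\mathcal L_D$.\qed

\subsection{Proof of Corollary~\ref{cor}}

The boundary of $A\cap\mathscr L_D$ is contained in $(\partial A\cap\mathscr L_D)\cup\partial\mathscr L_D$. This set is $\mu$-null by assumption and by Lemma~\ref{boundary}, so Proposition~\ref{weak} applies to $A\cap\mathscr L_D$.\qed

\end{document}
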